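# Half-duplex relays attain the full-duplex diversity–multiplexing tradeoff in multi-antenna networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal diversity–multiplexing tradeoff (DMT) of the half-duplex MIMO channel with any number $K\ge2$ of identical relays. If the source, each relay and the destination have $m$, $p$ and $n$ antennas, it is the DMT of a point-to-point channel of size $\min(m,n)\times(\max(m,n)+Kp)$. This is the full-duplex bound. It is attained with a fixed schedule, no channel knowledge at the relays, and any pattern of interference between them. Unequal relays are covered under a balance condition, which is sharp for fixed schedules when $m=n$.

We also show that in layered networks of any size, the optimal DMT of full-duplex linear relaying with bounded gains is the convex envelope of the cut-set bound. Half-duplex relays attain the same curve when each layer has enough relays.

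The proofs extend the sequential relaying and triangular determinant argument of Oveis Gharan, Bayesteh and Khandani.

## 1. Model

A source with $m$ antennas communicates through relays with a destination that has $n$ antennas. The channel gains form a matrix $M$. Its rows are indexed by the destination and relay antennas, and its columns by the source and relay antennas. The matrix is constant during a codeword and known to the destination.

Each receiving antenna adds independent $\mathcal{CN}(0,1)$ noise. Each transmitting antenna has average power at most $\rho$ for every realization of $M$. A half-duplex relay cannot listen and transmit at the same time. Codewords may be arbitrarily long.

The DMT $d(r)$ is the supremum of $\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$ over codes of rate $r\log\rho$, for $r>0$. We write $\doteq$ and $\dot\le$ for equality and inequality of exponents of $\rho$. A *Gaussian matrix* has independent $\mathcal{CN}(0,1)$ entries. Let $d_{a,b}$ be the piecewise linear function through the points
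$$\bigl(j,(a-j)(b-j)\bigr),\qquad j=0,\dots,\min(a,b).$$

We study two standard networks.

**The multiple-relay channel.** There are $K$ relays with $p_1,\dots,p_K$ antennas, and $P=\sum_k p_k$. We write
$$M=\begin{pmatrix}H&G\\F&J\end{pmatrix}.$$
The direct link $H$, the source-to-relay links $F$ and the relay-to-destination links $G$ are independent Gaussian matrices. The matrix $J$ is the interference between relays.

**Layered networks.** Layers $0,\dots,L$ have $n_0=m,n_1,\dots,n_L=n$ antennas in total. Layer $l-1$ reaches layer $l$ through a Gaussian matrix $H_l$, and these matrices are independent. No link skips a layer in the forward direction. Links within a relay layer, and links from a relay layer to an earlier one, are interference.

In both networks, the interference gains may have any fixed joint distribution with sub-Gaussian tails, independent of the other gains. This includes Rayleigh fading on any graph, with or without reciprocity. The event
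$$\mathcal G=\{\|M\|\le\log\rho\}$$
then fails with probability that decays faster than every power of $\rho$.

## 2. Previous work and new results

### What was known

Zheng and Tse [4] introduced the DMT and proved that it equals $d_{a,b}$ for a point-to-point channel. For full-duplex networks, the quantize-map-and-forward (QMF) scheme of Avestimehr, Diggavi and Tse [5] attains the cut-set bound. For half-duplex networks one must also choose a schedule and analyze cuts made of correlated random matrices. The general half-duplex problem is described as open in [6]. The closest results are as follows.

- **Single antennas.** Following Azarian, El Gamal and Schniter [7], the curve $(K+1)(1-r)$ was attained for non-interfering relays by Yang and Belfiore [8] and by Pawar, Avestimehr and Tse [9]. Oveis Gharan, Bayesteh and Khandani [1] attained $K(1-r)$ with interference and no direct link. Further single-antenna families are solved in [2, 10].
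- **One multi-antenna relay.** After work in [11, 12], Karmakar and Varanasi [13] found the optimal DMT. In general it lies below the full-duplex curve.
- **Several multi-antenna relays.** The maximum diversity is known [2, 10], as are various lower bounds on the DMT [3, 10]. An optimality result for two non-interfering relays without a direct link appears in [3].
- **Linear relaying in full-duplex layered networks.** Yang and Belfiore [14] attain the two endpoints of the cut-set curve. The whole curve is attained in [3] when each layer is a single node and the two narrowest layers are adjacent. Pedarsani, Lévêque and Yang [15] attain it with distributed relays for two hops, and for more hops in the two-antenna case.

To my knowledge, the optimal DMT of the MIMO multiple-relay channel with $K\ge2$ half-duplex relays was not known.

### What is new

**Theorem 1.** *Suppose that*
$$2\max_k p_k\le P+|m-n|+1. \tag{1}$$
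*Then the optimal DMT of the half-duplex multiple-relay channel is*
$$d(r)=d_{\min(m,n),\ \max(m,n)+P}(r),\qquad 0<r<\min(m,n). \tag{2}$$
*It is attained without channel knowledge at the source or relays, using one fixed schedule with at most four states. Full-duplex relays with global channel knowledge do no better. When $m=n$, condition (1) is also necessary for fixed schedules to attain (2).*

Condition (1) holds for every $K\ge2$ when the relays are identical. Together with [13] for $K=1$, Theorem 1 therefore settles the problem for all $m,p,n,K$. For example, with three relays and two antennas at every node, the optimal curve joins $(0,16)$, $(1,7)$ and $(2,0)$.

Theorem 1 uses QMF. The next results need only *amplify-and-forward* (AF). Here this means that each active relay antenna retransmits its last received symbol, multiplied by a fixed gain and a random phase. It uses no channel knowledge.

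**Theorem 2.** *If the half-duplex relays can be split into two groups with $P/2$ antennas each, then AF attains (2). With full-duplex relays, AF attains (2) for all $p_1,\dots,p_K$.*

For a layered network, put $q=\min_l n_l$. The cut-set bound is
$$\bar d(r)=\min_l d_{n_{l-1},n_l}(r),\qquad 0\le r\le q.$$
Let $D$ be the largest convex function on $[0,q]$ with $D\le\bar d$.

**Theorem 3.** *In a layered network, the following hold for $0<r<q$.*

*(a) With full-duplex relays, AF achieves $D(r)$.*

*(b) With half-duplex relays, AF achieves $D(r)$ if each relay layer $l$ consists of $K_l$ relays with $p_l$ antennas each, where*
$$K_l\ge 2\left\lceil (q-1)/p_l\right\rceil+2. \tag{3}$$

*(c) Suppose there is no interference, and each relay layer applies a linear map of norm at most $\rho^{o(1)}$ to its received block. Then the DMT is at most $D(r)$, even if the maps depend on $M$.*

Thus full-duplex linear relaying with such gains is optimal exactly when $\bar d$ is convex. Convexity holds whenever all relay layers have the same width $w$, since then $\bar d=d_{q,w}$ for $L\ge3$ and $\bar d=d_{\min(m,n),w}$ for $L=2$. It fails for widths $(1,5,2,2)$, where $\bar d=\min(5-5r,4-3r)$ and $D=4-4r$.

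**Corollary 4.** *Consider a two-hop network with $K$ single-antenna half-duplex relays and no direct link. Its optimal DMT equals the full-duplex curve $d_{\min(m,n),K}$ if and only if $K\ge2\min(m,n)$.*

### The method

In [1], relays take turns listening and forwarding, so the source is almost never idle. Causality makes the resulting channel triangular. Its determinant is a product over relay paths, whatever the interference.

We replace the paths by the *diagonals of a channel matrix*. Each diagonal determines a minor that involves only some of the relays, so these minors can be served in turn. The minors are dependent, but they factor into pivots that are a triangular function of the channel gains. This is enough to compute the outage exponent.

Random relay rotations are taken from [2, 15]. The use of diagonals recalls D-BLAST [16]. Contiguous minors are standard coordinates in total positivity [17], and the cyclic averaging in Section 7 is in the spirit of Christ's determinant estimates [18].

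## 3. Tools

Write $C(Z)=\log\det(I+\rho ZZ^*)$, and let $\sigma_1(Z)\ge\sigma_2(Z)\ge\cdots$ be the singular values of $Z$, extended by zeros. By Cauchy–Binet, every $k\times k$ minor $\Delta$ of $Z$ satisfies
$$C(Z)\ge k\log\rho+\log|\Delta|^2. \tag{4}$$

### Two known facts

**Fact A** ([4] and the cut-set bound [11]). For an $a\times b$ Gaussian matrix $Z$, an integer $0\le j\le\min(a,b)$ and $\eta\ge0$,
$$\Pr\{\sigma_{j+1}(Z)^2\le\rho^{-\eta}\}\doteq\rho^{-\eta(a-j)(b-j)}.$$
If the links crossing a cut form such a matrix, the DMT is at most $d_{a,b}$. This holds even with full-duplex relays and global channel knowledge.

**Fact B** ([5, Theorems 8.3 and 8.5], in the multi-antenna setting; see also [9, 13]). Consider a fixed schedule in which the set $S$ of relays listens, and the others transmit, for a fraction $\lambda_S$ of the time. For a set $\Omega$ of relays, define
$$\Gamma_\Omega=\sum_S\lambda_S\,C\Bigl(M\bigl[\text{destination}\cup(S\setminus\Omega),\ \text{source}\cup(\Omega\setminus S)\bigr]\Bigr).$$
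There is a constant $\kappa$, depending only on the numbers of nodes and antennas, with two properties.

- QMF is reliable whenever its rate is below $\min_\Omega\Gamma_\Omega-\kappa$. It needs channel knowledge only at the destination.
- No scheme using this schedule supports a rate above $\min_\Omega\Gamma_\Omega+\kappa$.

### Pivots

Call an almost surely positive random variable $W$ *tame* if its law does not depend on $\rho$ and $\mathbb E W^{-\tau}<\infty$ for all $0<\tau<1$. Products of independent tame variables are tame. By Hölder's inequality, weighted geometric means of tame variables are tame, even without independence. Markov's inequality with $\tau\uparrow1$ gives
$$\Pr\{W\le\rho^{-d+o(1)}\}\ \dot\le\ \rho^{-d}. \tag{5}$$

**Lemma 5.** *Let $z_1,\dots,z_N$ be independent $\mathcal{CN}(0,1)$ variables, independent of a $\sigma$-field $\mathcal F$. A pivot at $i$ is a variable $z_i-f$, where $f$ is determined by $\mathcal F$ and $z_1,\dots,z_{i-1}$. Give finitely many pivots $\pi$ weights $\omega_\pi\ge0$, with total weight at most $1$ at each $i$. Then $\prod_\pi|\pi|^{2\omega_\pi}$ is tame.*

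*Proof.* Splitting the integral at $|z_i-c|=1$ gives
$$\mathbb E|z_i-c|^{-2\tau}\le c_\tau:=1+\frac1{1-\tau}\qquad\text{for every }c\in\mathbb C.$$
By conditional Hölder, the product of $|\pi|^{-2\tau\omega_\pi}$ over the pivots at $i$ has conditional expectation at most $c_\tau$, given the earlier variables. Integrating out $z_N,\dots,z_1$ in turn gives the bound $c_\tau^N$. ∎

Reveal the entries of a Gaussian matrix $Z$ in lexicographic order. For $k\le\min(i,j)$, define the *pivot of order $k$ at $(i,j)$* as
$$\frac{\text{the contiguous }k\times k\text{ minor with lower right corner }(i,j)}{\text{its upper left }(k-1)\times(k-1)\text{ minor}}.$$
The empty minor is $1$. By the Schur complement formula, this ratio is $Z_{ij}$ minus a function of earlier entries. It is therefore a pivot in the sense of Lemma 5.

### Diagonals

A *diagonal* $e$ consists of all cells $(i,j)$ with a given value of $i-j$. Let $k_e$ be its length, and let $Z_e$ be the square submatrix whose main diagonal is $e$.

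By telescoping, $\det Z_e$ is a product of one pivot at each cell of $e$. Different diagonals are disjoint. Hence, for every set $E$ of diagonals,
$$\prod_{e\in E}|\det Z_e|^2\quad\text{is tame}. \tag{6}$$

Suppose $Z$ is $N\times m$ with $N\ge m$, and let $0<r<m$. Put
$$E_r=\{e:k_e>r\},\qquad \ell=m-1-\lfloor r\rfloor.$$
The set $E_r$ consists of $N-m+1$ diagonals of full length $m$, together with $\ell$ shorter ones starting in the top row and $\ell$ shorter ones ending in the bottom row. With $s=|E_r|=2\ell+N-m+1$, we have
$$\sum_{e\in E_r}k_e=sr+d_{m,N}(r). \tag{7}$$
Indeed, $\sum_e(k_e-r)^+$ is linear between consecutive integers. At an integer $j$, it counts the $(N-j)(m-j)$ cells whose two indices both exceed $j$.

## 4. Proof of Theorem 1

The cuts around the source and around the destination give the upper bound (2), by Fact A.

For achievability we use Fact B with a schedule satisfying $\lambda_S=\lambda_{S^c}$. For such a schedule, transposing $M$ exchanges the source and destination and permutes the values $\Gamma_\Omega$. We may therefore assume $m\le n$. Put $N=n+P$.

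Let $F_U$ and $G_U$ be the rows of $F$ and the columns of $G$ that belong to the relays in $U$. Semicolons denote vertical stacking.

### Step 1: every cut reduces to the source cut

We show that, for every $\Omega$ and $R$,
$$\Pr\{\Gamma_\Omega\le R\}\le\Pr\{\Gamma_\emptyset\le R\}. \tag{8}$$

Fix $S$, and put $U=S\setminus\Omega$ and $V=\Omega\setminus S$. In the corresponding cut channel, let $x,u$ be independent Gaussian inputs at the source and at $V$. Let $y,v$ be the outputs at the destination and at $U$. Then
$$
\begin{aligned}
I(x,u;y,v)&\ge I(x;y,v\mid u)+I(u;y)\\
&=C([H;F_U])+C([H\ \ G_V])-C(H).
\end{aligned}\tag{9}
$$
The right side does not involve $J$.

Put $\Sigma=(I+\rho H^*H)^{-1}$ and $\varphi(X)=\log\det(I+\rho X\Sigma X^*)$. Then
$$C([H;X])=C(H)+\varphi(X).$$
Write $H=Q(H^*H)^{1/2}$ with $Q^*Q=I_m$. We have
$$(I+\rho HH^*)^{-1}=Q\Sigma Q^*+(I-QQ^*)\succeq Q\Sigma Q^*,$$
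and so $C([H\ \ G_V])-C(H)\ge\varphi(G_V^*Q)$.

Define a $P\times m$ matrix $F'$ by taking the rows of $F$ for relays outside $\Omega$, and the rows of $G^*Q$ for relays in $\Omega$. Conditionally on $H$, this is a Gaussian matrix. Thus $(H,F')$ has the law of $(H,F)$. Now
$$
\begin{aligned}
\Gamma_\Omega
&\ge C(H)+\sum_S\lambda_S\bigl(\varphi(F'_{S\setminus\Omega})+\varphi(F'_{\Omega\setminus S})\bigr)\\
&=C(H)+\sum_S\lambda_S\bigl(\varphi(F'_{S\setminus\Omega})+\varphi(F'_{S\cap\Omega})\bigr)\\
&\ge\sum_S\lambda_S\,C([H;F'_S]).
\end{aligned}
$$
The three lines use (9), the symmetry $\lambda_S=\lambda_{S^c}$, and Fischer's determinant inequality, respectively. The last expression has the law of $\Gamma_\emptyset$, which proves (8).

### Step 2: the schedule

List the relays in any order. Let $U_3$ consist of the first relay at which the running total of antennas is at least $P/2$. Let $U_1$ be the relays before it and $U_2$ those after it. Write $g_i$ for the number of antennas in $U_i$.

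Since $g_1,g_2\le P/2$, there is $\beta\in[0,1]$ with
$$g_2+\beta g_3=g_1+(1-\beta)g_3=P/2. \tag{10}$$
Use the schedule
$$\lambda_{U_1}=\lambda_{U_2\cup U_3}=\frac\beta2,\qquad
\lambda_{U_2}=\lambda_{U_1\cup U_3}=\frac{1-\beta}2.$$
If two of these sets coincide, keep them as separate states. The schedule is symmetric under complementation and does not depend on $r$.

### Step 3: assigning diagonals to states

Put $\nu=n-m+1$, so that $s=2\ell+P+\nu$. Consider the two $N\times m$ Gaussian matrices
$$Z=[F_{U_3};F_{U_2};H;F_{U_1}],\qquad Z'=[F_{U_3};F_{U_1};H;F_{U_2}].$$
A diagonal occupies at most $m\le n$ consecutive rows. It therefore cannot meet relay rows on both sides of $H$.

Give each diagonal in $E_r$ a *type*, which is a set containing all the relays it meets.

| Diagonals of $Z$ in $E_r$ | Number | Type |
|---|---|---|
| Top short ones, and full ones starting in $F_{U_3}$ | $\ell+g_3$ | $U_2\cup U_3$ |
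| Full ones starting in $F_{U_2}$ | $g_2$ | $U_2$ |
| Full ones inside $H$ | $\nu$ | $\emptyset$ |
| Bottom short ones, and full ones ending in $F_{U_1}$ | $\ell+g_1$ | $U_1$ |

The table for $Z'$ is obtained by exchanging the indices 1 and 2.

Give each listed diagonal of $Z$ mass $\beta$, and each listed diagonal of $Z'$ mass $1-\beta$. The total mass is $s$. We distribute this mass so that each state $S$ receives exactly $s\lambda_S$, all from diagonals whose type is contained in $S$.

- Type $U_2\cup U_3$ has mass $\beta(\ell+g_3)$. By (1), $g_3\le(P+\nu)/2$, so this mass is at most $\beta s/2$. Place it in state $U_2\cup U_3$.
- Type $U_2$ has mass $g_2+(1-\beta)\ell$. By (10), these first two types have total mass $\ell+P/2\le s/2$. The states $U_2$ and $U_2\cup U_3$ have total capacity $s/2$, so type $U_2$ fits in their remaining space.
- In the same way, types $U_1\cup U_3$ and $U_1$ fit in the other two states.
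- Type $\emptyset$ fills the space that remains.

### Step 4: the outage exponent

If a diagonal is assigned to state $S$, its square submatrix is a submatrix of $[H;F_S]$, up to row order. Apply (4) to every assignment, sum with the assigned masses, and use (7). This gives
$$s\,\Gamma_\emptyset\ge\bigl(sr+d_{m,N}(r)\bigr)\log\rho+\log W,$$
where
$$W=\Bigl(\prod_{e\in E_r}|\det Z_e|^2\Bigr)^{\beta}\Bigl(\prod_{e\in E_r}|\det Z'_e|^2\Bigr)^{1-\beta}.$$
By (6), $W$ is a geometric mean of tame variables. Hence (5) gives
$$\Pr\{\Gamma_\emptyset\le r\log\rho+O(1)\}\ \dot\le\ \rho^{-d_{m,N}(r)}.$$
Now (8), a union bound over the $2^K$ cuts, and Fact B prove achievability.

### Step 5: necessity when $m=n$

Suppose $2p_1>P+1$, and fix a schedule. Relay 1 either listens at most half the time or transmits at most half the time. The two cases are exchanged by transposition, so assume the first.

Let $U$ be the set of the other relays. By Fact A, the event $\sigma_m([H;F_U])^2\le\rho^{-1}$ has probability $\doteq\rho^{-(P-p_1+1)}$. On its intersection with $\mathcal G$,
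$$\Gamma_\emptyset\le\bigl(m-\tfrac12+o(1)\bigr)\log\rho.$$
For $r>m-\frac12$, the diversity is therefore at most $P-p_1+1<(P+1)/2$. But (2) tends to $(P+1)/2$ as $r\downarrow m-\frac12$. So (2) is not attained. ∎

## 5. Sequential amplify-and-forward

Let $A$ and $B$ be sets of relay antennas. With half-duplex relays, we require that no relay has antennas in both sets. With full-duplex relays there is no restriction.

A *frame* has an even number $T\ge\log\rho$ of slots. The source sends independent $\mathcal{CN}(0,c\rho)$ symbols in every slot, where $c>0$ is a small constant. The antennas of $A$ listen in odd slots, and those of $B$ in even slots.

In the slot after it listens, an antenna sends what it heard, multiplied by $\gamma\theta$. Here $\gamma=1/(2\log\rho)$, and $\theta$ is a fresh uniform phase. Relays are silent in the first slot, and their receptions in the last slot are discarded. The destination knows the phases.

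Let $\mathcal I$ be the mutual information per slot, given $M$ and averaged over the phases. Given $M$, successive frames form a memoryless channel, so rates below $\mathcal I$ are reliable. If $(A,B)$ is drawn independently for each frame and known to the destination, we average $\mathcal I$ over this choice too.

**Lemma 6.** *Let $A'\subseteq A$ and $B'\subseteq B$ have equal size. Let $X,X'$ be sets of $k$ source antennas, and $Y,Y'$ sets of $k$ destination antennas. Put*
$$\Delta=\det M[Y\cup A',X\cup B'],\qquad \Delta'=\det M[Y'\cup B',X'\cup A'].$$
*On $\mathcal G$, for large $\rho$, the scheme satisfies the power constraints and*
$$\mathcal I\ge k\log\rho+\log|\Delta|+\log|\Delta'|-O(\log\log\rho).$$
*The implied constant depends only on the antenna numbers.*

*Proof.* In slot $t$, let $x_t$ be the source signal, $u_t$ the relay transmissions, $y_t$ the destination reception and $v_t$ the relay receptions. Let $\Phi$ be the noiseless map $x\mapsto y$ over a frame.

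For the analysis, allow an extra input $u_1$ on $B$ and an extra output $v_T$ on $B$. Call the enlarged map $\tilde\Phi:(x,u_1)\mapsto(y,v_T)$.

*Power and noise.* Let $o$ be the vector of all receptions in the frame, and $z$ the vector of all noises. On $\mathcal G$,
$$\|o\|\le(\log\rho)\bigl(\|(x,u_1)\|+\gamma\|o\|\bigr)+\|z\|.$$
Hence
$$\|o\|\le2(\log\rho)\|(x,u_1)\|+2\|z\|.$$
It follows that $\|\tilde\Phi\|\le2\log\rho$ and that the destination noise has covariance at most $4I$.

When $u_1=0$, we also get $\|u\|\le\gamma\|o\|\le\|x\|+\|z\|/\log\rho$. This gives the power constraint, with room to spare, for small $c$. To enforce it outside $\mathcal G$, a relay that exhausts its energy falls silent. On $\mathcal G$, the probability of this tends to zero as the number of frames grows.

The noise bound gives $T\mathcal I\ge\mathbb E_\theta C(\Phi)-O(T)$. The matrix $\Phi$ is obtained from $\tilde\Phi$ by deleting at most $P$ rows and $P$ columns. Each deletion lowers $C$ by at most $\log(1+\rho\|\tilde\Phi\|^2)=O(T)$. Therefore
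$$T\mathcal I\ge\mathbb E_\theta C(\tilde\Phi)-O(T). \tag{11}$$

*Expanding a minor.* Let $(X_t,Y_t)$ be $(X,Y)$ for odd $t$ and $(X',Y')$ for even $t$. Put $a=|A'|$. Let $\Psi$ be the minor of $\tilde\Phi$, of size $Tk+a$, with the following columns and rows.

- Its columns are the coordinates $X_t$ of each $x_t$, and the coordinates $B'$ of $u_1$.
- Its rows are the coordinates $Y_t$ of each $y_t$, and the coordinates $B'$ of $v_T$.

Restrict each $x_t$ to $X_t$ and each $y_t$ to $Y_t$. By causality, the restricted map is a product of $T$ maps $\xi_{t-1}\mapsto\xi_t$, where
$$\xi_0=(u_1,x_1,\dots,x_T),\qquad \xi_t=(y_1,\dots,y_t,v_t,x_{t+1},\dots,x_T).$$
The $t$-th map is the identity on all $x$ and $y$ coordinates from other slots.

Apply Cauchy–Binet to this product. In a nonzero term, a coordinate left unchanged by a factor is selected on both sides of that factor or on neither. All $x$ coordinates are selected at the start, and all $y$ coordinates at the end. So the selection in $\xi_t$ consists of all its $x$ and $y$ coordinates, together with a set $R_t$ of $a$ listening antennas.

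With $R_0=R_T=B'$, we obtain
$$\Psi=\gamma^{a(T-1)}\sum_{R_1,\dots,R_{T-1}}\pm\Bigl(\prod_{t=1}^{T-1}\prod_{i\in R_t}\theta_{i,t}\Bigr)\prod_{t=1}^T\det M[Y_t\cup R_t,\ X_t\cup R_{t-1}].$$
Different sequences $(R_t)$ give different monomials in the phases. The sequence $A',B',A',\dots$ has a coefficient of modulus $\gamma^{a(T-1)}|\Delta\Delta'|^{T/2}$.

*Averaging over phases.* Jensen's formula gives
$$\mathbb E\log|\alpha+\alpha'\theta|=\log\max(|\alpha|,|\alpha'|).$$
The polynomial $\Psi$ has degree at most one in each phase. By induction on the number of phases, $\mathbb E\log|\Psi|$ is at least the logarithm of the modulus of any one coefficient. Combining this with (4) and (11) proves the lemma. ∎

## 6. Proof of Theorem 2

The family of bounds in Lemma 6 is unchanged by transposing $M$, so assume $m\le n$. Let the antennas of the two groups be $A=\{a_1,\dots,a_w\}$ and $B=\{b_1,\dots,b_w\}$.

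Let $Z$ be the matrix $[H;F]$ with its rows in the order
$$a_w,\dots,a_1,\quad\text{destination antennas }1,\dots,n,\quad b_1,\dots,b_w.$$
Rotating this array by a half turn gives a length-preserving involution $e\mapsto e^*$ on diagonals. No diagonal meets both $A$ and $B$. We attach a minor $\Delta_e$ of $M$ to each diagonal.

**Diagonals inside $H$.** Put $\Delta_e=\det Z_e$.

**Diagonals meeting $B$.** Such a diagonal starts in column 1. Its rows are the last $h\ge0$ destination antennas, followed by a consecutive set $B'\subseteq B$. Let $A'=\{a_t:b_t\in B'\}$, let $X=\{1,\dots,k_e\}$, and let $Y$ be the last $k_e$ destination antennas. Define
$$\Delta_e=\det M[Y\cup B',X\cup A'].$$

We can build this matrix from $Z_e$ by adding one row and one column at a time. Go through the cells $(b_t,j)$ of $e$ in order, for $j=h+1,\dots,k_e$. At each cell, add destination row $n+1-j$ and relay column $a_t$.

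This step multiplies the determinant by a Schur complement
$$G[n+1-j,a_t]-f. \tag{12}$$
Here $f$ depends only on $H,F,J$ and on the other entries $G[n+1-j',a_{t'}]$ with $j'\le j$ and $t'\le t$. By induction, all the determinants involved are nonzero almost surely.

Thus $\pm\Delta_e$ is $\det Z_e$ times one factor (12) for each cell of $e$ in a row of $B$. Different cells correspond to different entries of $G$.

**Diagonals meeting $A$.** Apply the same construction after the half turn, with $A$ and $B$ exchanged. This uses only the columns of $G$ belonging to $B$, whereas (12) uses only those belonging to $A$.

Now reveal the gains in the following order: first $J$, then $Z$, then the entries in (12) in lexicographic order of $(j,t)$, and then the corresponding entries for the rotated construction. The product of the $\Delta_e$ over $E_r$ is, up to sign, a product of pivots at distinct entries. By Lemma 5,
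$$W=\prod_{e\in E_r}|\Delta_e|^2$$
is tame.

If $\Delta_e$ has relay rows $B'$ and relay columns $A'$, then $\Delta_{e^*}$ has relay rows $A'$ and relay columns $B'$. For diagonals inside $H$, both sets are empty. Lemma 6 therefore gives, on $\mathcal G$ and for every $e$,
$$\mathcal I\ge k_e\log\rho+\log|\Delta_e|+\log|\Delta_{e^*}|-O(\log\log\rho).$$
Summing over $E_r$ and using (7), we get
$$s\mathcal I\ge\bigl(sr+d_{m,n+P}(r)\bigr)\log\rho+\log W-O(\log\log\rho).$$
By (5), the scheme attains (2).

For full-duplex relays, take $A=B$ to be all relay antennas, with $a_t=b_t$, and take $Z=[H;F]$. Only the first two kinds of diagonal occur. Apply Lemma 6 with $\Delta=\Delta'=\Delta_e$ and conclude in the same way. ∎

## 7. Proofs of Theorem 3 and Corollary 4

The function $\bar d$ is concave between consecutive integers, so $D$ is linear between them. Also $D\ge0$ and $D(q)=0$. For $1\le k\le q$, put
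$$c_k=D(k-1)-D(k),\qquad w_k=c_k-c_{k+1},$$
with $c_{q+1}=0$. By convexity, $w_k\ge0$, and
$$D(r)=\sum_{k=1}^q w_k(k-r)^+. \tag{13}$$

For an $a\times b$ matrix $Z$, consider the minors formed by $k$ cyclically consecutive rows and $k$ cyclically consecutive columns. Let $\mu_k(Z)$ be the geometric mean of their squared moduli over all $ab$ starting positions. Put $\mu_0=1$.

**Lemma 7.** *For every hop $l$, the variable $\prod_{k=1}^q\mu_k(H_l)^{w_k}$ is tame.*

*Proof.* Suppose $H_l$ is $a\times b$. Then $D(j)\le(a-j)(b-j)$ for $0\le j\le q$.

List the cells $(i,j)$ in decreasing order of $\min(i,j)$, and assign the interval $[t-1,t)$ to the $t$-th cell. At each cell, give the pivot of order $k$ a weight equal to the length of the overlap between that interval and $[D(k),D(k-1))$.

A cell with positive overlap is among the first $(a-k+1)(b-k+1)$ cells. It therefore has $\min(i,j)\ge k$, so the required pivot exists. Each cell has total weight at most 1, and the pivots of order $k$ have total weight $c_k$. By Lemma 5, the weighted product of the squared moduli of these pivots is tame.

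Form this product for each of the $ab$ cyclic shifts of the rows and columns of $H_l$, and take the geometric mean. The result is tame. The geometric mean of the squared modulus of a pivot of order $k$ is $\mu_k/\mu_{k-1}$. So the result equals
$$\prod_k(\mu_k/\mu_{k-1})^{c_k}=\prod_k\mu_k^{w_k}.\qquad∎$$

### Achievability: parts (a) and (b)

For (b), arrange the antennas of each relay layer in a cycle, keeping each relay's antennas together. In each frame, independently across layers, choose a uniformly random cyclic interval $A_l$ of $q$ antennas. Let $B_l$ be its shift by $p_l\lfloor K_l/2\rfloor$ positions.

The interval $A_l$ meets at most $\lceil(q-1)/p_l\rceil+1$ consecutive relays. By (3), this is at most $\lfloor K_l/2\rfloor$. Hence $A_l$ and $B_l$ share no relay, and we may use the scheme of Section 5 with $A=\bigcup_lA_l$ and $B=\bigcup_lB_l$.

For (a), let $A=B$ contain all relay antennas, and choose random intervals $A_l=B_l$ only for the analysis.

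Fix $k\le q$. Let $A'_l$ and $B'_l$ be the first $k$ antennas of $A_l$ and $B_l$. Choose independent uniform cyclic intervals $X$ and $Y$ of $k$ source and destination antennas. Apply Lemma 6 with
$$A'=\bigcup_l A'_l,\qquad B'=\bigcup_l B'_l,\qquad X'=X,\qquad Y'=Y.$$

No link skips a layer, so the two matrices in that lemma are block triangular. As in [1], the interference lies off the block diagonal. With $B'_0=X$ and $A'_L=Y$,
$$|\Delta|=\prod_{l=1}^L\bigl|\det H_l[A'_l,B'_{l-1}]\bigr|.$$
The same formula holds for $\Delta'$ with the roles of $A$ and $B$ exchanged.

In each factor, the starting row and starting column are independent and uniform. Averaging Lemma 6 gives, on $\mathcal G$,
$$\mathcal I\ge k\log\rho+\log\prod_l\mu_k(H_l)-O(\log\log\rho).$$

On $\mathcal G$ we also have $\mu_k(H_l)\le(\log\rho)^{2k}$. Hence the outage event $\mathcal I\le r\log\rho+O(1)$ implies, for every $k$,
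$$\prod_l\mu_k(H_l)\le\rho^{-(k-r)^++o(1)}.$$
Raise this to the power $w_k$ and multiply over $k$. By (13),
$$\prod_l\prod_k\mu_k(H_l)^{w_k}\le\rho^{-D(r)+o(1)}.$$
The left side is tame, by Lemma 7 and the independence of the hops. Now (5) proves (a) and (b).

### Converse: part (c)

Over a block of $T$ channel uses, the end-to-end matrix is
$$\Phi=(I_T\otimes H_L)\,U_{L-1}\cdots U_1\,(I_T\otimes H_1),\qquad\|U_l\|\le\rho^{o(1)}.$$
The destination noise has covariance at least $I$. Under the power constraint, the mutual information is therefore at most $C(\Phi)+O(T)$.

Horn's inequality [19, §3.3] says that the product of the $k$ largest singular values is submultiplicative, for every $k$. Since $t\mapsto\log(1+\rho e^{2t})$ is increasing and convex, weak majorization gives
$$\frac{C(\Phi)}T\le\sum_{i=1}^q\log\Bigl(1+\rho^{1+o(1)}\prod_l\sigma_i(H_l)^2\Bigr). \tag{14}$$

Take integers $j<j'$ at which $D=\bar d$ and between which $D$ is linear. Such intervals cover $[0,q]$. Let hops $l$ and $l'$ attain the minimum in $\bar d(j)$ and $\bar d(j')$, respectively.

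If $l=l'$, convexity gives $d_{n_{l-1},n_l}\le D$ on $[j,j']$, and the cut-set bound suffices.

Otherwise, let $r_0=\eta j+(1-\eta)j'$ with $0\le\eta\le1$. Consider the event
$$\sigma_{j+1}(H_l)^2\le\rho^{-\eta},\qquad\sigma_{j'+1}(H_{l'})^2\le\rho^{-(1-\eta)}.$$
By Fact A and independence, its probability has exponent
$$\eta D(j)+(1-\eta)D(j')=D(r_0).$$
On its intersection with $\mathcal G$, the right side of (14) is at most
$$\bigl(j+(j'-j)(1-\eta)+o(1)\bigr)\log\rho=(r_0+o(1))\log\rho.$$
By Fano's inequality, the diversity at any $r>r_0$ is at most $D(r_0)$. Letting $r_0\uparrow r$ proves (c). ∎

### Proof of Corollary 4

For single-antenna relays, (3) reads $K\ge2q$. Sufficiency follows from Theorem 3(b), since $\bar d=d_{\min(m,n),K}$ is convex.

For necessity, fix a realization in $\mathcal G$ and any scheme, possibly dynamic. Let $t$ be the average number of listening relays. The relay modes carry at most $K$ bits per channel use. The cuts around the source and the destination therefore bound the rate by $(t+o(1))\log\rho$ and $(K-t+o(1))\log\rho$, respectively.

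So the diversity is zero for $r>K/2$. If $K<2\min(m,n)$, the full-duplex curve is still positive on the nonempty interval $K/2<r<\min(m,n,K)$. ∎

## 8. What remains open

These results do not determine the half-duplex DMT for arbitrary topologies. They also leave open multiple-relay channels in which one of several relays violates (1), and the exact curve in Corollary 4 when $2\le K<2\min(m,n)$. The results of [6, 13] suggest that channel-dependent schedules will matter in those cases.
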